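\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ent}{ent}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Eigenvalues and invariant measures]{Eigenvalues and invariant measures within a strong orbit equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

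\begin{abstract}
We determine the groups of continuous eigenvalues that occur in a given strong orbit equivalence class, or orbit equivalence class, of minimal Cantor systems. This answers two questions of Durand, Frank and Maass. Once such a group is fixed, the class constrains the measure theoretical dynamics only through the simplex of invariant measures: all the invariant measures can be prescribed at the same time. Both results follow from a description of the dimension groups and invariant measures of the almost one-to-one Cantor extensions of an arbitrary infinite minimal system. We also obtain realizations by subshifts and by systems of finite topological rank. As an application, we decide which classes contain a system with the maximal continuous eigenvalue group property.
\end{abstract}

\maketitle

\section{Introduction}

By Dye's theorem \cite{Dye}, the orbit structure of an ergodic transformation of a nonatomic probability space retains nothing of its dynamics. Minimal homeomorphisms of the Cantor set behave differently. Giordano, Putnam and Skau \cite{GPS} showed that strong orbit equivalence is classified by the dimension group, and orbit equivalence by its quotient by the infinitesimals. A recurring problem since then has been to decide which dynamical behaviours occur inside one class. The simplex of invariant measures is constant on a class, whereas topological entropy takes every value \cite{BH,Su1,CD}. Eigenvalues lie between these extremes: they vary within a class, but not freely.

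Our purpose is to find all the constraints that a class imposes on the continuous eigenvalues of its members and on the measure preserving systems that they carry.

On the measure theoretical side, Ormes \cite{Or} showed that one ergodic measure can be given any nonatomic isomorphism type compatible with the rational spectrum of the class. Kornfeld and Ormes \cite{KO} did the same for countably many ergodic measures. These theorems control neither the remaining measures nor the irrational continuous eigenvalues. The constructions of Downarowicz and Lacroix \cite{DL} and Downarowicz \cite{Do}, which continue work of Furstenberg and Weiss \cite{FW}, control all the invariant measures but not the class.

On the topological side, the additive group $E(X)$ of continuous eigenvalues lies in the intersection $I(X)$ of the images of the traces \cite{It}. Cortez, Durand and Petite \cite{CDP} proved that $I(X)/E(X)$ is torsion free when there are no infinitesimals. Giordano, Handelman and Hosseini \cite{GHH} embedded $E(X)$ in the dimension group with torsion free cokernel. There are also criteria for a number to be an eigenvalue of a given system \cite{DFM,BCE}. Much less was known about realization. Irrational eigenvalues can be removed \cite{GHH,DFM}, the dimension groups of Toeplitz flows are known \cite{Ho}, and special cases are treated in \cite{It,CDP}. Durand, Frank and Maass asked which subgroups of $E(X)$ occur in the class of $X$, and whether $I(X)$ itself occurs \cite[Sections 5.2 and 5.4]{DFM}. They gave examples with $E(X)=I(X)$ based on the Brun algorithm.

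In this article we show that the necessary condition of \cite{GHH} is sufficient (Theorem \ref{theo:eigen}). The realization can be a subshift, and it can have finite topological rank whenever the dimension group has finite rank (Theorem \ref{theo:rank}). Moreover, let $E$ be a group that occurs in the class, and let $Y$ be any aperiodic zero-dimensional system which has the right simplex and extends the group rotation with spectrum $E$. Then some member of the class has eigenvalue group exactly $E$ and is isomorphic to $Y$ for all invariant measures simultaneously (Theorem \ref{theo:joint}).

These statements come from a general result (Theorem \ref{theo:main}) in which the rotation is replaced by any minimal system $Z$ on a compact metric space. For infinite $Z$ it describes the dimension groups and invariant measures of the almost one-to-one Cantor extensions of $Z$ in terms of the first cohomology of the suspension of $Z$. The closest earlier results are those of Giordano, Putnam and Skau \cite{GPS2} and Sugisaki \cite{Su2}, who realized embeddings of dimension groups by almost one-to-one extensions when $Z$ is itself a Cantor system.

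The proof builds a Bratteli-Vershik representation whose towers follow orbits of $Z$ and carry weights in the prescribed dimension group. The relations between the weights are imposed on the next level, as in the proof of the Effros--Handelman--Shen theorem \cite{EHS}. This requires changing the number of times each tower is used above a fixed orbit segment of $Z$. The main observation is that the only obstructions to small changes of this kind are cohomology classes of $Z$. A uniform version of Lyapunov's convexity theorem then handles all invariant measures at once.

We give several applications. The group $I(X)$ occurs in the strong orbit equivalence class if and only if a certain extension of abelian groups splits, and this can fail. In the orbit equivalence class every group between $\ZZ$ and $I(X)$ occurs, and every aperiodic zero-dimensional system with the right simplex has a model. When there are finitely many ergodic measures, we determine all possible combinations of continuous and measurable eigenvalues.

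Section \ref{sec:def} fixes the notation. The general realization theorem is proved in Section \ref{sec:main}. Section \ref{sec:eigen} treats continuous eigenvalues, including the finite rank case, and Section \ref{sec:appl} contains the applications.

\section{Definitions and notation}\label{sec:def}

\subsection{Dynamical systems and eigenvalues}
A \emph{system} is a homeomorphism of a nonempty compact metric space. The maps acting on $X$, $Y$ and $Z$ are called $T$, $S$ and $R$, and are usually omitted. We write $\cM(X)$ for the simplex of invariant probability measures. For minimal $X$, we write $E(X)$ for the group of $\alpha\in\RR$ such that $f\circ T=e^{2i\pi\alpha}f$ for some continuous $f\neq0$. The distance to the nearest integer is $\vvert\cdot\vvert$.

A factor map between minimal systems is \emph{almost one-to-one} if one of its fibers is a singleton. Such maps are stable under composition and do not change the continuous eigenvalues. For a countable group $\ZZ\subseteq E\subseteq\RR$, let $Z_E$ be the dual group of $E/\ZZ$ with the translation by the character $\alpha\mapsto e^{2i\pi\alpha}$. It is minimal and uniquely ergodic, $E(Z_E)=E$, and it is a factor of every minimal $X$ with $E\subseteq E(X)$.

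An invariant Borel set is \emph{full} if it has measure one for every invariant measure. As in \cite{DL,Do}, a \emph{Borel$^*$ isomorphism} $\Psi:Y\to X$ is an equivariant Borel bijection between full sets such that $\Psi_*:\cM(Y)\to\cM(X)$ is a homeomorphism. It is a measure theoretical isomorphism for every invariant measure.

Let $\Aff(K)$ be the space of continuous affine functions on a compact convex set $K$, with the uniform norm. We use two standard facts about a zero-dimensional system $Y$.

\smallskip
(F1) If $\varphi:Y\to\RR^m$ is continuous and an open set contains $\int\varphi\,d\mu$ for all $\mu\in\cM(Y)$, then it contains the averages of $\varphi$ on all long enough orbit segments.

(F2) The functions $\mu\mapsto\int\varphi\,d\mu$, with $\varphi$ locally constant, are dense in $\Aff(\cM(Y))$.

\subsection{Dimension groups and orbit equivalence}
Simple dimension groups are always countable, noncyclic and equipped with an order unit $u$. By \cite{EHS,Ef}, such a group is the same as a countable torsion free abelian group $G$ with a homomorphism $g\mapsto\hat g$ onto a dense subgroup of $\Aff(K)$, where $K$ is a metrizable Choquet simplex and $\hat u=1$. One has $g>0$ if and only if $\hat g>0$ on $K$, and $K$ is the simplex of \emph{traces}. The kernel of $g\mapsto\hat g$ is denoted by $\Inf G$.

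For zero-dimensional $Y$, let $K^0(Y)$ be the quotient of $C(Y,\ZZ)$ by the coboundaries. If $X$ is a minimal Cantor system, $K^0(X)$ is a simple dimension group with trace simplex $\cM(X)$, and every simple dimension group arises in this way \cite{HPS}. Two minimal Cantor systems are strong orbit equivalent if and only if their groups $K^0$ are isomorphic as ordered groups with unit. They are orbit equivalent if and only if the same holds for $K^0/\Inf$ \cite{GPS}.

\subsection{Bratteli-Vershik representations}

\subsubsection{Sections}
Let $Y$ be zero-dimensional. A \emph{section} is a clopen set $B$ that meets every orbit. Its first return time $r_B$ is continuous. The orbit segments of length $r_B(y)$ starting at points $y\in B$ are its \emph{columns}. For an invariant measure, the integral of a function is a convex combination of its averages on columns. If $Y$ is aperiodic, the marker lemma for the induced map shows that every section contains sections all of whose columns are as long as we wish. If $\pi:Y\to Z$ is a factor map onto a minimal system, the preimage of every nonempty open set contains a section.

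\subsubsection{Proper sequences}
Our alphabets $V$ are finite and carry a \emph{height} $h:V\to\{1,2,\dots\}$, extended additively to words. The vector $\ab(w)\in\ZZ^V$ counts the letters of the word $w$. The set of \emph{floors} is $V^\sharp=\{(v,j);\ 0\le j<h(v)\}$. On $\RR^V$ we use the norm $|x|=\sum_vh(v)|x_v|$.

A \emph{morphism} $\sigma$ sends each letter of an alphabet $V'$ to a word on $V$ of the same height. It induces a map $\sigma:V'^\sharp\to V^\sharp$. Its matrix $M$ has the columns $\ab(\sigma v)$ and satisfies $|Mx|\le|x|$. We call $\sigma$ \emph{proper} if the words $\sigma v$ have a common first letter and a common last letter, and each contains all letters of $V$.

A \emph{proper sequence} consists of proper morphisms $\sigma_n$ from $V_{n+1}$ to $V_n$, $n\ge0$, where the heights are $1$ on $V_0$ and tend to infinity. It describes a simple, properly ordered Bratteli diagram with path space $X=\varprojlim V_n^\sharp$. There is a unique point $x_{\min}$ made of bottom floors and a unique point $x_{\max}$ made of top floors. The Vershik map sends $x_{\max}$ to $x_{\min}$, and it sends every coordinate $(v,j)$ that is not a top floor to $(v,j+1)$. By \cite{HPS}, these are exactly the minimal Cantor systems, and $K^0(X)=\varinjlim(\ZZ^{V_n},M_n^T)$. The basis vector $v\in V_n$ corresponds to the set $B_n(v)$ of points with $n$-th coordinate $(v,0)$.

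\begin{theo}[{\cite[Theorems 1 and 2]{DFM}}]\label{theo:DFM}
Let $X$ be given by a proper sequence. If $\alpha\in E(X)$, then $\max_{v\in V_n}\vvert\alpha h(v)\vvert\to0$. If
$$\sum_n\max\{\vvert\alpha h(s)\vvert;\ s\text{ is a suffix of }\sigma_nv,\ v\in V_{n+1}\}<+\infty,$$
then $\alpha\in E(X)$.
\end{theo}

\subsection{Cocycles of a minimal system}
Let $Z$ be minimal and fix $z_0\in Z$. For $U$ open, put $\cR_U=\{(z,n)\in U\times\ZZ;\ R^nz\in U\}$. Let $A$ be a finitely generated abelian group. A \emph{cocycle on $U$} is a locally constant map $c:\cR_U\to A$ such that
$$c(z,n+m)=c(z,n)+c(R^nz,m).$$
Let $H(Z;A)$ be the group of \emph{germs} of cocycles: we consider cocycles on neighbourhoods of $z_0$, and identify two of them if they agree on $\cR_U$ for a smaller neighbourhood $U$. The cocycle $(z,n)\mapsto n$ is denoted by $\mathbf 1$.

Let $\pi:Y\to Z$ be a factor map with $Y$ zero-dimensional. Given a cocycle $c$ on $U$, choose a section $B\subseteq\pi^{-1}U$. Let $\pi^*c\in A\otimes K^0(Y)$ be the class of the function equal to $c(\pi y,r_B(y))$ on $B$ and to $0$ elsewhere. For sections $B'\subseteq B$ the two functions have the same sums on the columns of $B'$, so they are cohomologous. Hence $\pi^*c$ depends only on the germ of $c$.

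\begin{lemma}\label{lemma:cech}
The group $H(Z;A)$ is naturally isomorphic to the \v Cech group $\check H^1(\Sigma Z;A)$ of the suspension of $Z$. For $Z=Z_E$ there is a homomorphism $\alpha\mapsto c_\alpha$ from $E$ to $H(Z_E;\ZZ)$ which induces isomorphisms $A\otimes E\cong H(Z_E;A)$. It satisfies $c_1=\mathbf 1$, and $\int\pi^*c_\alpha\,d\mu=\alpha$ for all $\pi$ as above and all $\mu\in\cM(Y)$.
\end{lemma}

\begin{proof}
The group $\check H^1(\Sigma Z;A)$ classifies principal $A$-bundles over $\Sigma Z$, that is, principal $A$-bundles over $Z$ with a lift $\tilde R$ of $R$. A continuous local section $s$ of such a bundle near $z_0$ defines a cocycle by $\tilde R^ns(z)=s(R^nz)+c(z,n)$. Two choices of $s$ differ by a constant near $z_0$, so the germ is well defined. The inverse construction sends $c$ to the quotient of $U\times\ZZ\times A$ by
$$(z,n+m,a)\sim(R^nz,m,a+c(z,n)).$$
It is fibered over $Z$ by $(z,m,a)\mapsto R^mz$, which is onto by minimality, and $\tilde R$ adds $1$ to $m$.

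The suspension of $Z_E$ is the dual group of the discrete group $E$, an inverse limit of tori. By continuity of \v Cech cohomology, $\check H^1(\Sigma Z_E;A)=A\otimes E$. The class of $\alpha$ is the pullback of the covering $\RR\to\RR/\ZZ$ by the character $\alpha$. Write this character as $e^{2i\pi\ell(z)}$ near $z_0$, with $\ell$ continuous. Its cocycle is $c_\alpha(z,n)=n\alpha+\ell(z)-\ell(R^nz)$, and the last assertion follows from Kac's formula.
\end{proof}

\section{Extensions with prescribed dimension group and invariant measures}\label{sec:main}

In this section the base system $Z$ is any minimal system, of any dimension.

\subsection{The realization theorem}

\begin{theo}\label{theo:main}
Let $\pi:Y\to Z$ be a factor map, with $Z$ minimal and $Y$ aperiodic and zero-dimensional. Let $G$ be a simple dimension group whose trace simplex is identified with $\cM(Y)$ by an affine homeomorphism. Let $\gamma:H(Z;A)\to A\otimes G$ be homomorphisms, natural in the finitely generated abelian group $A$, such that
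\begin{itemize}
\item[(A1)] each of them is injective;
\item[(A2)] $\gamma(\mathbf 1)=u$, and $\widehat{\gamma(c)}(\mu)=\int\pi^*c\,d\mu$ for all $c\in H(Z;\ZZ)$ and $\mu\in\cM(Y)$.
\end{itemize}
Then there are a minimal Cantor system $X$, a factor map $p:X\to Z$ and a Borel$^*$ isomorphism $\Psi:Y\to X$ with the following properties.
\begin{enumerate}
\item $K^0(X)\cong G$, by an isomorphism under which $p^*=\gamma$.
\item $p\circ\Psi=\pi$, and $\Psi_*\mu$ defines the trace $\mu$ of $G$ for every $\mu\in\cM(Y)$.
\item $E(X)=E(Z)$, and $p$ is almost one-to-one if $Z$ is infinite.
\item If $Y$ is a subshift or has zero entropy, $X$ can be taken to be a subshift.
\end{enumerate}
Conversely, if $p:X\to Z$ is almost one-to-one and $X$ is a minimal Cantor system, then $Y=X$, $G=K^0(X)$ and $\gamma=p^*$ satisfy {\rm(A1)} and {\rm(A2)}.
\end{theo}

\begin{proof}[Proof of the converse]
Only (A1) needs an argument. Let $c$ be a cocycle on $U$ with $p^*c=0$. Take $z_1\in U$ with a single preimage $x_1$, and a clopen set $B$ with $x_1\in B\subseteq p^{-1}U$. There is a locally constant $b$ such that $c(px,n)=b(x)-b(T^nx)$ whenever $x,T^nx\in B$. For a small neighbourhood $U_1$ of $z_1$, the set $p^{-1}U_1$ lies in $B$ and $b$ is constant on it. So $c=0$ on $\cR_{U_1}$.

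Choose $k$ and a neighbourhood $U_0$ of $z_0$ such that $R^kU_0\subseteq U_1$ and $c(\cdot,k)$ is constant on $U_0$. On $\cR_{U_0}$ we get $c(z,n)=c(z,k)+c(R^kz,n)-c(R^nz,k)=0$.
\end{proof}

The rest of the section proves the direct statement. We fix its data and write $K=\cM(Y)$. The space $\Aff(K)^V$ has the norm $\|x\|=\max_\mu|x(\mu)|$. For a subgroup $D\subseteq\ZZ^V$, we write $D_\RR$ for its real span.

\subsection{Schemes and tilings}
Consider an alphabet $V$, an open neighbourhood $U$ of $z_0$ and nonempty open sets $U_v\subseteq U\cap R^{-h(v)}U$, $v\in V$. A word $v_1\cdots v_k$ \emph{fits at} $z$ if $R^{h(v_1\cdots v_{i-1})}z\in U_{v_i}$ for all $i$. These data form a \emph{scheme} $\cV$ if the following holds.

\smallskip
(T) There is $L\ge1$ such that, for every $(z,n)\in\cR_U$ with $n\ge L$, some word of height $n$ fits at $z$.
\smallskip

A \emph{switch} is a pair $(w,w')$ of words of equal height that fit at a common point. Let $D\subseteq\ZZ^V$ be the group generated by the vectors $\ab(w')-\ab(w)$ of all switches. If $w$ fits at $z$, put
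$$c_\cV(z,h(w))=\ab(w)+D\in\ZZ^V/D.$$
This is well defined, locally constant and additive under concatenation. By (T) it extends to a cocycle on $U$, through $c_\cV(z,n)=c_\cV(z,m)-c_\cV(R^nz,m-n)$ for any large $m$ with $R^mz\in U$. A \emph{weight} is an element $g\in G^V=\ZZ^V\otimes G$ whose image in $(\ZZ^V/D)\otimes G$ is $\gamma(c_\cV)$.

A \emph{tiling} is a continuous map $\lambda:Y\to V^\sharp$ such that, whenever $\lambda(y)=(v,j)$:
\begin{itemize}
\item $\pi(y)\in R^jU_v$;
\item $\lambda(Sy)$ is $(v,j+1)$ if $j+1<h(v)$, and is a bottom floor otherwise.
\end{itemize}
Thus $\lambda$ cuts every orbit into tiles labelled by letters that fit. Its \emph{frequency} $f_\lambda\in\Aff(K)^V$ is given by $f_\lambda(\mu)_v=\mu\{\lambda=(v,0)\}$. Note that $|f_\lambda(\mu)|=1$.

To define a tiling it suffices to take a section $B\subseteq\pi^{-1}U$ and to choose a fitting word on each column. The conditions we impose on these words will always be open in the base point, so by compactness the choice can be made locally constant. In particular, tilings exist. We also use the following remark.

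\smallskip
(G) Let $\lambda$ be a tiling and $(\pi y,n)\in\cR_U$ with $n$ large. Some word of height $n$ fits at $\pi y$ and agrees with $\lambda(y),\dots,\lambda(S^{n-1}y)$ except within bounded distance of the two ends.
\smallskip

Indeed, keep the tiles of $\lambda$ contained in $[L,n-L)$ and fill the two gaps using (T).

Let $\cL$ be the set of $x\in\Aff(K)^V$ such that $\chi(x)=\widehat{\gamma(\chi\circ c_\cV)}$ for every homomorphism $\chi:\ZZ^V\to\ZZ$ vanishing on $D$. It is a closed affine space, whose direction consists of the functions with values in $D_\RR$. By naturality it contains $\hat g$ for every weight $g$. By (A2), applied with the section formed by the bottom floors, it contains $f_\lambda$ for every tiling $\lambda$. Let $\cC\subseteq\cL$ be the closure of the set of frequencies, and let $\cC^\circ$ be its interior in $\cL$.

\subsection{Convexity for all invariant measures}
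For an open convex set $Q\subseteq\RR^m$, let $Q_\delta$ be the open convex set of points at distance greater than $\delta$ from its complement.

\begin{lemma}\label{lemma:lyap}
Let $\varphi_1,\dots,\varphi_k:Y\to\RR^m$ be locally constant. Suppose that for every $\mu\in K$ the convex hull of the vectors $\int\varphi_i\,d\mu$ meets $Q$. Then there is a locally constant function $i(\cdot)$ such that $\int\varphi_{i(y)}(y)\,d\mu\in Q$ for all $\mu\in K$.
\end{lemma}

\begin{proof}
By compactness the hypothesis holds for some $Q_\delta$. Take a section with long columns. By (F1), each column has a probability vector $(t_i)$ such that the average of $\sum t_i\varphi_i$ on it lies in $Q_\delta$.

Fix a clopen partition on whose atoms all the $\varphi_i$ are constant. Among the points of a column lying in a given atom, assign the value $i$ to a proportion $t_i$, up to rounding. Do this in a way that depends only on the sequence of atoms visited by the column. The rounding error per column is bounded. So for long enough columns all column averages of $\varphi_{i(y)}(y)$ lie in $Q$, and hence so do the integrals.
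\end{proof}

A \emph{statistic} assigns to each tiling $\lambda$ the function
$$\Phi_\lambda(\mu)=x(\mu)+\int\varphi\big(y,\lambda(S^{-l}y),\dots,\lambda(S^ly)\big)\,d\mu(y),$$
where $x\in\Aff(K)^m$, $l\ge0$ and the locally constant $\RR^m$-valued function $\varphi$ are fixed.

\begin{lemma}[Patching Lemma]\label{lemma:patch}
Suppose that for every $\mu\in K$ the convex hull of $\{\Phi_\lambda(\mu);\ \lambda\text{ a tiling}\}$ meets $Q$. Then some tiling $\lambda$ satisfies $\Phi_\lambda(K)\subseteq Q$.
\end{lemma}

\begin{proof}
By compactness the hypothesis holds for some $Q_{3\delta}$ and finitely many tilings $\lambda_1,\dots,\lambda_k$. By (F2) we may absorb $x$ into $\varphi$ with an error less than $\delta$. We then have the hypothesis for $Q_{2\delta}$ and need the conclusion for $Q_\delta$.

Take a section $B\subseteq\pi^{-1}U$ with long columns. For $y\in B$ let $\varphi_i(y)$ be the sum of the integrand of $\Phi_{\lambda_i}$ on the column of $y$, and put $\varphi_i=0$ outside $B$. Then $\int\varphi_i\,d\mu=\Phi_{\lambda_i}(\mu)$. Lemma \ref{lemma:lyap} for $Q_{2\delta}$ gives a function $i(\cdot)$. On the column of $y$, use the word obtained from $\lambda_{i(y)}$ by (G). This changes each column sum by a bounded amount, so the error is less than $\delta$ if the columns are long enough.
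\end{proof}

Applied to the statistic $f_\lambda-x$, the lemma shows that $x\in\cC$ as soon as each $x(\mu)$ is a convex combination of vectors $f_\lambda(\mu)$. In particular $\cC$ is convex.

Fix switches $(w_i,w_i')$, $1\le i\le s$, such that the vectors $d_i=\ab(w_i')-\ab(w_i)$ form a symmetric generating set of $D$. We include the trivial switches $(v,v)$, $v\in V$.

\begin{lemma}\label{lemma:spare}
There are a section $B_*$ and a tiling $\lambda_*$ such that every column of $B_*$ is a union of tiles and carries disjoint marked occurrences of $w_1,\dots,w_s$, at places where $w_1',\dots,w_s'$ also fit. Moreover $f_{\lambda_*}\in\cC^\circ$, and all coordinates of elements of $\cC^\circ$ are strictly positive on $K$.
\end{lemma}

\begin{proof}
The points at which both $w_i$ and $w_i'$ fit form a nonempty open set. By minimality, every long enough orbit segment of $Z$ visits these $s$ sets at times far from each other and from its ends. Take $B_*\subseteq\pi^{-1}U$ with long columns, place the $w_i$ at such times and fill the gaps using (T).

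Replacing $w_i$ by $w_i'$ in all columns adds $\mu(B_*)d_i$ to $f_{\lambda_*}(\mu)$. Since $\min_\mu\mu(B_*)>0$, the convex hull of the resulting vectors contains a ball of $f_{\lambda_*}(\mu)+D_\RR$ centered at $f_{\lambda_*}(\mu)$, with radius independent of $\mu$. So $f_{\lambda_*}\in\cC^\circ$. Finally, every $x\in\cC^\circ$ lies in $tf_{\lambda_*}+(1-t)\cC$ for some $t\in(0,1)$, and $f_{\lambda_*}(\mu)_v\ge\mu(B_*)$.
\end{proof}

\subsection{The inductive step}
Let $0<\eps<1/3$. An \emph{$\eps$-model} is a triple $(\cV,g,\lambda)$ formed by a scheme, a weight and a tiling such that
\begin{equation}\label{eq:model}
\hat g\in(1-\eps)f_\lambda+\eps\,\cC^\circ .
\end{equation}
Then $\|\hat g-f_\lambda\|\le2\eps$ and $\hat g\in\cC^\circ$, so the entries of $g$ are positive. Conversely, if $\hat g\in\cC^\circ$, then \eqref{eq:model} holds whenever $f_\lambda$ is close enough to $\hat g$. Objects attached to a second scheme $\cV'$ are written with a prime.

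\begin{prop}\label{prop:step}
Let $(\cV,g,\lambda)$ be an $\eps$-model, $\cQ$ a clopen partition of $Y$ and $b\in G$. There are an $\eps/2$-model $(\cV',g',\lambda')$ with $\#V'\ge4$, a proper morphism $\sigma$ from $V'$ to $V$ with matrix $M$, and a map $\xi:V'^\sharp\to\cQ$ such that the following hold for all $v\in V'$.
\begin{enumerate}[\rm(a)]
\item The word $\sigma v$ fits at every point of $U'_v$. The sets $U'$ and $R^jU'_v$, $0\le j<h(v)$, have diameter less than $\eps$.
\item $Mg'=g$, and $b$ lies in the group generated by the entries of $g'$.
\item If $a\in\ZZ^V$ and $a\cdot g=0$, then $a\cdot\ab(\sigma v)=0$. The vector $\ab(\sigma v)/h(v)$ is within $2\eps$ of $\hat g(K)$.
\item The set of $y$ with $\sigma\lambda'(y)\neq\lambda(y)$ or $y\notin\xi(\lambda'(y))$ has measure less than $3\eps$ for every $\mu\in K$.
\item If $Z$ is infinite, $z_0\notin\overline{R^jU'_v}$ for $0<j<h(v)$. If $Z$ is finite, two heights of $V'$ differ by $\#Z$.
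\end{enumerate}
\end{prop}

\begin{proof}
{\it 1. The relations of $g$.}
Let $\Lambda$ be the group of $m\in\ZZ^V$ such that $a\cdot m=0$ for all $a\in\ZZ^V$ with $a\cdot g=0$. Put $D_0=D\cap\Lambda$. Since $G$ is torsion free, $g\in\Lambda\otimes G$. So $g$ has zero image in $(\ZZ^V/(\Lambda+D))\otimes G$. By naturality and (A1), the reduction of $c_\cV$ modulo $\Lambda+D$ is the zero germ. Hence $z_0$ has an open neighbourhood $U_1\subseteq U$ such that
\begin{equation}\label{eq:coset}
\ab(w)\in\Lambda+D\quad\text{whenever $w$ fits at $z$ and }(z,h(w))\in\cR_{U_1}.
\end{equation}
By (T) there are letters $v^-,v^+$ with $z_0\in U_{v^-}\cap R^{h(v^+)}U_{v^+}$. We take $U_1$ inside this intersection.

\smallskip
{\it 2. Auxiliary tilings.}
By \eqref{eq:model} there are $t\in(0,1)$ and $r\in(0,\eps)$ such that, for all $d\in D_\RR$ with $|d|\le r$,
\begin{equation}\label{eq:comb}
\hat g+d\in(1-\eps)f_\lambda+\eps tf_{\lambda_*}+\eps(1-t)\,\cC .
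\end{equation}
Choose $r_0>0$ and a finite set $\Delta\subseteq(D_0)_\RR$ of vectors of norm at most $r$, containing $0$, whose convex hull contains the ball of radius $2r_0$ about $0$ in $(D_0)_\RR$. Put $\kappa=\frac12\eps t\min_\mu\mu(B_*)$.

Below, $C$ denotes various constants that depend only on the objects chosen so far. We fix $\delta>0$ so small that $\delta$ and all the quantities $C\delta$ that appear are less than $\min(\eps,\kappa/2,r_0)$.

A column of $B_*$ is \emph{spare} for a tiling if that tiling agrees with $\lambda_*$ on it. Apply Lemma \ref{lemma:patch} to the convex combinations \eqref{eq:comb}, with the element of $\cC$ approximated by a frequency. For each $d\in\Delta$ we get a tiling $\lambda_d$ such that, for all $\mu\in K$:
\begin{itemize}
\item $|f_{\lambda_d}(\mu)-\hat g(\mu)-d|<\delta$;
\item $\mu\{\lambda_d\neq\lambda\}<2\eps$;
\item the base points of the spare columns of $\lambda_d$ have measure greater than $\kappa$.
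\end{itemize}

\smallskip
{\it 3. Good words.}
Call a word $w$ \emph{good} if it begins with $v^-$, ends with $v^+$, contains every letter, satisfies $\ab(w)\in\Lambda$, and has $\ab(w)/h(w)$ within $2\eps$ of $\hat g(K)$. We claim that there is $N$ with the following property.

\smallskip
$(*)$ If $d\in\Delta$, $(\pi y,n)\in\cR_{U_1}$ and $n\ge N$, then some good word of height $n$ fits at $\pi y$ and differs from $\lambda_d(y),\dots,\lambda_d(S^{n-1}y)$ in at most $C\delta n$ floors.
\smallskip

Place $v^-$ and $v^+$ at the ends and use (G) for $\lambda_d$ in between. This gives a word $w$. By (F1), for large $n$ it contains at least $\kappa n$ spare columns, and $\ab(w)$ is within $2\delta n$ of $n(\hat g(K)+d)\subseteq\Lambda_\RR$.

The group $(\Lambda+D)/\Lambda$ is a discrete subgroup of $\RR^V/\Lambda_\RR$ generated by the classes of the $d_i$. So its word length is bounded by a constant times the norm. By \eqref{eq:coset}, we can bring $\ab(w)$ into $\Lambda$ by adding at most $C\delta n$ vectors $d_i$. Perform the corresponding switches in distinct spare columns. At least $\kappa n/2$ spare columns remain untouched, so every letter still occurs. Since $|d|+C\delta<2\eps$, the new word is good. This proves $(*)$.

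Fix a basis of $D_0$. A bounded number of further switches adds any one of its vectors to $\ab(w)$. After increasing $N$, the word so obtained is also good.

\smallskip
{\it 4. The new scheme.}
We choose an open set $U'\subseteq U_1$ containing $z_0$ and of diameter less than $\eps$, a closed set $F\subseteq U'$, an integer $N'$, and a section $B'$ such that:
\begin{itemize}
\item $\pi^{-1}F\subseteq B'\subseteq\pi^{-1}U'$, and the columns of $B'$ have lengths in $[N,N']$;
\item every orbit segment $(z,n)\in\cR_{U'}$ with $n\ge N$ can be cut, at visits to $U'$, into pieces with lengths in $[N,N']$ and no intermediate visit to $F$.
\end{itemize}
If $Z$ is infinite, take $U'$ so small that its return times are at least $N$. Let $F$ be a closed neighbourhood of $z_0$ in $U'$, let $N'$ bound the gaps between visits to $F$, and let $B'$ be any clopen set between $\pi^{-1}F$ and $\pi^{-1}U'$. If $Z$ is finite, take $U'=\{z_0\}$, $F=\emptyset$, a section $B'\subseteq\pi^{-1}U'$ with columns of length at least $N$, and $N'\ge2N+2\#Z$ bounding these lengths.

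Fix a finite cover of $Z$ by open sets $O$ such that $R^jO$ has diameter less than $\eps$ for $0\le j\le N'$. Consider the quadruples $v=(w,\omega,O,k)$, where $w$ is a good word of height $n\in[N,N']$, $\omega=(\omega_0,\dots,\omega_{n-1})\in\cQ^n$, $O$ belongs to the cover and $k\in\{1,2,3,4\}$. Let $U'_v$ be the open set of points $z\in O\cap U'\cap R^{-n}U'$ such that $w$ fits at $z$ and $R^jz\notin F$ for $0<j<n$. Let $V'$ consist of the quadruples with $U'_v\neq\emptyset$, and put $\sigma v=w$ and $\xi(v,j)=\omega_j$.

Since $\pi$ is onto, $(*)$ shows that $\cV'$ is a scheme and that (a), (c) and (e) hold. We have $MD'\subseteq D\cap\Lambda$, and the last paragraph of step 3 gives
\begin{equation}\label{eq:onto}
MD'=D_0 .
\end{equation}

Call a $\cV'$-tiling \emph{close} if it satisfies (d). For $d\in\Delta$, define $\lambda'_d$ by placing one letter on each column of $B'$, made of the word given by $(*)$ and the sequence of atoms of $\cQ$ visited by the column. Then $\lambda'_d$ is close, and
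\begin{equation}\label{eq:near}
\|Mf_{\lambda'_d}-\hat g-d\|\le C\delta<r_0 .
\end{equation}

\smallskip
{\it 5. Weights above $g$.}
Let $g^1$ be any weight of $\cV'$. The matrix $M$ sends $c_{\cV'}$ to the germ of $c_\cV$, so $Mg^1-g\in D\otimes G$ by naturality. This difference also lies in $\Lambda\otimes G$. Since $G$ is torsion free, hence flat, it lies in $D_0\otimes G$. By \eqref{eq:onto} we can modify $g^1$ by an element of $D'\otimes G$ so that $Mg^1=g$.

It follows that $M$ is a continuous open affine map from $\cL'$ onto
$$\cL_0=\{x\in\Aff(K)^V;\ x-\hat g\text{ has values in }(D_0)_\RR\}.$$
The weights $g'$ with $Mg'=g$ form the coset $g^1+(D'\cap\ker M)\otimes G$. Since $G$ has dense image in $\Aff(K)$, their images $\hat g'$ are dense in $\{x\in\cL';\ Mx=\hat g\}$.

\smallskip
{\it 6. Choice of $g'$ and $\lambda'$.}
Let $\cC''\subseteq\cC'$ be the closure of the set of frequencies of close tilings. The measure of the set in (d) is a statistic. So by Lemma \ref{lemma:patch} the set $\cC''$ is convex and contains $(1-t')f_{\lambda'_0}+t'\cC'$ for small $t'>0$. By Lemma \ref{lemma:spare} its interior $\cO$ in $\cL'$ is nonempty, hence dense in $\cC''$.

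Let $x\in\cL_0$ with $\|x-\hat g\|<r_0$. By \eqref{eq:near} and the choice of $\Delta$, each $x(\mu)$ is a convex combination of the vectors $Mf_{\lambda'_d}(\mu)$. By Lemma \ref{lemma:patch}, $x$ lies in the closure of $M\cC''$, which is that of $M\cO$. A nonempty open convex set is the interior of its closure. Therefore $\hat g\in M\cO$.

Choose four letters $v_1,\dots,v_4$ that differ only in the index $k$. Permuting them preserves $\cO$ and $M$. By averaging, there is $x\in\cO$ with $Mx=\hat g$ whose coordinates at these four letters coincide. By step 5, take a weight $g'$ with $Mg'=g$ and $\hat g'$ very close to $x$.

Take a large integer $l$ and then $e\in G$ with $l\hat e$ very close to $\hat b-\hat g'_{v_3}$, so that $\hat e$ is small. Replace $g'_{v_1}$ by $g'_{v_2}+e$ and $g'_{v_3}$ by $b-le$, and change $g'_{v_4}$ so that the sum of the four entries is preserved. The new $g'$ is still a weight with $Mg'=g$. The changes in $\hat g'$ are as small as we wish, so $\hat g'\in\cO$. Now $b=g'_{v_3}+l(g'_{v_1}-g'_{v_2})$, which gives (b).

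Finally, since $\hat g'\in\cO$, any close tiling $\lambda'$ with $f_{\lambda'}$ near enough to $\hat g'$ completes an $\eps/2$-model.
\end{proof}

\subsection{Proof of parts (1), (2) and (3) of Theorem \ref{theo:main}}
Let $\cV_0$ have one letter $v$, of height $1$, with $U_v=U=Z$. Its space $\cL$ is a point, and by (A2) the element $g_0=u$ is a weight. With the constant tiling $\lambda_0$ this is a $1/4$-model.

Put $\eps_n=2^{-n-2}$. Apply Proposition \ref{prop:step} repeatedly, with partitions $\cQ_n$ whose mesh tends to $0$ and elements $b_n$ that enumerate $G$. We obtain $\eps_n$-models $(\cV_n,g_n,\lambda_n)$ and a proper sequence $(\sigma_n)$. Let $X$ be the associated minimal Cantor system.

\subsubsection{The dimension group}
By (b), the maps $a\mapsto a\cdot g_n$ on $\ZZ^{V_n}$ define a positive unital homomorphism from $K^0(X)$ onto $G$. It is injective by the first part of (c).

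Suppose $a\cdot g_n>0$, so that $a\cdot\hat g_n\ge\beta$ on $K$ for some $\beta>0$. Let $m\ge n$ and $v\in V_{m+1}$. The $v$-coordinate of the image of $a$ in $\ZZ^{V_{m+1}}$ is $a\cdot M_n\cdots M_{m-1}\ab(\sigma_mv)$. By the second part of (c), it is at least $h(v)(\beta-2\eps_m\|a\|_\infty)$, which is positive for large $m$. So $K^0(X)\cong G$ as ordered groups with unit.

\subsubsection{The factor map}
For $x=(v_n,j_n)_{n\ge0}\in X$, the closed sets $\overline{R^{j_n}U_{v_n}}$ decrease to a point $p(x)$ by (a). The map $p$ is continuous. It satisfies $pT=Rp$ outside $x_{\max}$, hence everywhere, and it is onto by minimality.

If $Z$ is infinite, (e) gives $p^{-1}(z_0)=\{x_{\min}\}$. So $p$ is almost one-to-one and $E(X)=E(Z)$. If $Z$ is finite and $\alpha\in E(X)$, then (e) and Theorem \ref{theo:DFM} give $\alpha\,\#Z\in\ZZ$, that is, $\alpha\in E(Z)$. This proves (3).

Let $c$ be a cocycle on a neighbourhood of $z_0$. By (a), for some $n$ and all $v\in V_n$ the function $c(\cdot,h(v))$ is defined and locally constant on the compact set $\overline{U_v}$. By (a) again and the cocycle identity, for large $m$ and all $v\in V_m$ the function $c(\cdot,h(v))$ has a constant value $\chi(v)$ on $\overline{U_v}$. Extend $\chi$ linearly to $\ZZ^{V_m}$. Then $\chi$ vanishes on the group $D$ of $\cV_m$, and $c=\chi\circ c_{\cV_m}$ as germs. Therefore
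$$p^*c=\sum_{v\in V_m}\chi(v)\otimes g_{m,v}=\gamma(c).$$
This completes (1).

\subsubsection{The Borel$^*$ isomorphism}
Let $Y_0$ be the set of $y$ such that each point of the orbit of $y$ belongs to only finitely many of the exceptional sets in (d). It is full by the Borel--Cantelli lemma. For $y\in Y_0$ there is a unique point $\Psi(y)\in X$ whose $n$-th coordinate is $\lambda_n(y)$ for all large $n$. The map $\Psi$ is Borel. By the definition of a tiling it is equivariant and $p\circ\Psi=\pi$. It is injective because, for large $n$, $\lambda_{n+1}(y)$ determines the atom of $\cQ_n$ containing $y$.

For $\mu\in K$ and $v\in V_n$ we have
$$\Psi_*\mu(B_n(v))=\lim_{m\to\infty}\big(M_n\cdots M_{m-1}f_{\lambda_m}(\mu)\big)_v=\hat g_{n,v}(\mu),$$
since $\|f_{\lambda_m}-\hat g_m\|\le2\eps_m$. So $\Psi_*\mu$ defines the trace $\mu$. Hence $\Psi_*$ is an affine homeomorphism onto $\cM(X)$, and the Borel set $\Psi(Y_0)$ is full. This proves (2). \qed

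\subsection{The symbolic case}
The next result combines the splitting of vertices used in \cite{Su1,CD} with the coding method for symbolic extensions of \cite{BFF}. For $X$ given by a proper sequence, let $X_n$ be the subshift generated by the $n$-th coordinate. Let $\ent(\nu)$ be the entropy of $\nu\in\cM(X)$ and $\ent_n(\nu)$ that of its image on $X_n$.

\begin{prop}\label{prop:symb}
Suppose that $\#V_0=1$ and that $\beta_n=\sup_\nu(\ent(\nu)-\ent_n(\nu))$ tends to $0$. Then there is a factor map $q$ from a minimal subshift $X'$ onto $X$ which is one-to-one above a full set and induces an isomorphism of dimension groups.
\end{prop}

\begin{proof}
Choose $c_0>100\beta_0$ and put $c_n=10^{-n}c_0$. We telescope inductively, taking level $n+1$ so deep that $\beta_{n+1}<c_{n+1}/100$ and that its heights are large enough for the estimates below. Put $X_{-1}=X_0$.

By the conditional variational principle \cite{DS}, the maximal number of words of length $N$ of $X_n$ above one word of $X_{n-1}$ has exponential growth rate $\sup_\nu(\ent_n(\nu)-\ent_{n-1}(\nu))$. So this number is at most $\exp(c_nN/10)$ for large $N$.

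Give each $v\in V_n$ the colours $1,\dots,k(v)$, where $k(v)=\lceil\exp(c_nh(v))\rceil$. The common first letter of the images of $\sigma_n$ also gets the colour $0$. Let $V'_n$ be the set of coloured letters. For $v\in V_{n+1}$ of height $N$ and $0\le i\le k(v)$, we define a colouring $\sigma'_n(v,i)$ of $w=\sigma_nv$ which depends only on $w$ and $i$. The first letter has colour $0$ and the last one colour $1$. The other letters that start before position $N/2$ form the \emph{left part}, and the remaining ones the \emph{right part}. Both parts receive nonzero colours.

The colours of the left part depend only on $w$. We choose them so as to distinguish the words $w$ that have the same sequence of heights and the same image in $X_{n-1}$. This is possible because at least $\exp(c_nN/3)$ colourings are available.

On the right part we fix, for each letter, how many of its occurrences receive each colour, as evenly as possible. For large $N$ every letter occurs many times there. By Stirling's formula there are at least $\exp(c_nN/3)\ge k(v)+1$ colourings with these counts. We assign distinct ones to the values of $i$.

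The sequence $(\sigma_n')$ is proper. Let $X'$ be its system and let $q$ forget the colours. The vector $\ab(\sigma'_n(v,i))$ does not depend on $i$. So the connecting map $\ZZ^{V'_n}\to\ZZ^{V'_{n+1}}$ factors, by positive maps, through $\ZZ^{V_{n+1}}$. This intertwines the two direct systems and shows that $q$ induces an isomorphism of dimension groups.

Suppose that along an orbit we know the positions and colours of the tiles of level $n$, and the image in $X_{n-1}$. The colour $0$ marks the positions of the tiles of level $n+1$. Their left parts then give the image in $X_n$, and their right parts give their colours. By induction, the colours of level $0$ along an orbit determine the point. So $X'$ is a subshift.

If the tile of level $n$ of $x\in X$ lies in the left part of its tile of level $n+1$, then all preimages of $x$ have the same coordinates up to $n$. Left parts contain at least a third of the floors. So the probability that this fails at $l$ given consecutive levels is at most $(2/3)^l$, for every invariant measure. Hence the points with a single preimage form a full set.
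\end{proof}

\begin{proof}[Proof of part (4) of Theorem \ref{theo:main}]
In both cases $Y$ has a clopen partition $\cQ$ that carries the whole entropy of every invariant measure. For large $n$, the partition $\cQ_n$ refines $\cQ$. By (d), the $(n+1)$-th coordinate of $\Psi(y)$ then determines the atom of $\cQ$ containing $y$, outside a set of measure at most $6\eps_n$. Fano's inequality gives $\beta_n\to0$. Apply Proposition \ref{prop:symb} and replace $X$, $p$ and $\Psi$ by $X'$, $p\circ q$ and $q^{-1}\circ\Psi$.
\end{proof}

\section{Continuous eigenvalues in a strong orbit equivalence class}\label{sec:eigen}

\subsection{The necessary and sufficient condition}
Let $G$ be a simple dimension group. A group $\ZZ\subseteq E\subseteq\RR$ is \emph{admissible} for $G$ if there is a homomorphism $\theta:E\to G$ such that
\begin{equation}\label{eq:adm}
\theta(1)=u,\qquad\widehat{\theta(\alpha)}\equiv\alpha\ \text{ for all }\alpha\in E,\qquad G/\theta(E)\text{ is torsion free}.
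\end{equation}
We first recall the known necessary condition, with its short proof.

\begin{theo}[\cite{GHH}]\label{theo:GHH}
For a minimal Cantor system $X$, the group $E(X)$ is admissible for $K^0(X)$.
\end{theo}

\begin{proof}
Write an eigenfunction for $\alpha$ as $e^{2i\pi F}$, with $F$ real and continuous, and let $\theta(\alpha)$ be the class of $\alpha+F-F\circ T$. The function $F$ is unique up to a constant and an integer valued function, so $\theta$ is a well defined homomorphism. If $\theta(\alpha)=k[f]$ with $k\geq1$, we can choose $F$ with $\alpha+F-F\circ T=kf$. Dividing by $k$ shows that $\alpha/k\in E(X)$ and $[f]=\theta(\alpha/k)$.
\end{proof}

\begin{theo}\label{theo:eigen}
Let $X$ be a minimal Cantor system and $\ZZ\subseteq E\subseteq\RR$ a group. The following conditions are equivalent.
\begin{enumerate}
\item $E=E(X')$ for some minimal Cantor system $X'$ strong orbit equivalent to $X$.
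\item $E$ is admissible for $K^0(X)$.
\item Condition {\rm(1)} holds with a subshift $X'$ of zero entropy, which is an almost one-to-one extension of $Z_E$ when $E/\ZZ$ is infinite.
\end{enumerate}
\end{theo}

The invariant measures can be prescribed together with the eigenvalues.

\begin{theo}\label{theo:joint}
Let $X$ be a minimal Cantor system and let $E$ be admissible for $K^0(X)$. Let $Y$ be an aperiodic zero-dimensional extension of $Z_E$ such that $\cM(Y)$ is affinely homeomorphic to $\cM(X)$. Then $Y$ is Borel$^*$ isomorphic to a minimal Cantor system $X'$ that is strong orbit equivalent to $X$ and has $E(X')=E$.

One can take $X'$ to be an almost one-to-one extension of $Z_E$ if $E/\ZZ$ is infinite, and a subshift if $Y$ is a subshift or has zero entropy.
\end{theo}

Every member $Y$ of the class of $X$ satisfies these hypotheses with $E=E(Y)$. So the theorem lists exactly the pairs, formed by a group of continuous eigenvalues and a Borel$^*$ isomorphism type, that occur in the class.

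\begin{proof}[Proof of Theorem \ref{theo:joint}]
Let $G=K^0(X)$ and let $\theta$ satisfy \eqref{eq:adm}. Identify $H(Z_E;A)$ with $A\otimes E$ by Lemma \ref{lemma:cech}, and put $\gamma=\mathrm{id}_A\otimes\theta$. Since $\theta$ is injective with torsion free cokernel, (A1) holds. Lemma \ref{lemma:cech} gives (A2). Now apply Theorem \ref{theo:main}.
\end{proof}

To deduce Theorem \ref{theo:eigen} we need one system $Y$ with the right simplex.

\begin{lemma}\label{lemma:simplex}
Let $Z$ be minimal and uniquely ergodic, and let $K$ be a metrizable Choquet simplex. Then $Z$ has a minimal Cantor extension $Y$ with $\cM(Y)$ affinely homeomorphic to $K$. If $Z$ has zero entropy, so does $Y$.
\end{lemma}

\begin{proof}
We first find a uniquely ergodic minimal Cantor extension $Z'$ with the same entropy as $Z$. If $Z$ is finite, take an odometer. Otherwise, code the orbits of $Z$ by a countable base of open sets with null boundaries, and take the closure of the graph of the coding in $Z\times\{0,1\}^{\NN\times\ZZ}$. The second coordinate determines the first, so this extension is zero-dimensional. It is one-to-one above the orbits that avoid the boundaries. Let $Z'$ be its minimal subset.

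Let $Z'$ be given by a proper sequence $(\sigma_n)$, and let $P_n(v,w)=h(v)M_n(v,w)/h(w)$. These matrices are column stochastic. By \cite{LL}, $K$ is the inverse limit of simplices with $k_n$ vertices under column stochastic matrices $Q_n$. Put $V'_n=V_n\times\{1,\dots,k_n\}$. After telescoping $(\sigma_n)$, we can define $\sigma'_n(w,j)$ by colouring $\sigma_nw$ so that:
\begin{itemize}
\item the first and last letters have colour $1$, and all coloured letters occur;
\item among the occurrences of each letter, the distribution of colours is within $2^{-n}$ of the $j$-th column of $Q_n$ in the $\ell^1$ norm.
\end{itemize}
This defines an extension $Y$ of $Z'$. The simplex $\cM(Y)$ is the inverse limit for stochastic matrices $P'_n$ with $\|P'_n-P_n\otimes Q_n\|_1\le2^{-n}$. The formula $(x_n)\mapsto(\lim_mP'_n\cdots P'_{m-1}x_m)_n$ defines an affine homeomorphism from the inverse limit for $(P_n\otimes Q_n)$ onto $\cM(Y)$, whose inverse is given by the symmetric formula. By unique ergodicity, all columns of $P_n\cdots P_m$ tend to one vector $\nu_n$ as $m\to\infty$. So the former inverse limit consists of the sequences $(\nu_n\otimes y_n)$ with $(y_n)\in K$.

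The colours add at most $\log k_n/\min_{V_n}h$ to the entropy of level $n$. We can make this tend to $0$ when telescoping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:eigen}]
Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{theo:GHH}. To see that (2) implies (3), apply Theorem \ref{theo:joint} to the system given by Lemma \ref{lemma:simplex} for $Z_E$ and $K=\cM(X)$.
\end{proof}

\subsection{The finite rank case}
The \emph{topological rank} of a minimal Cantor system is the least bound on the number of vertices per level in one of its Bratteli-Vershik representations. It is at least $\dim_\QQ K^0\otimes\QQ$.

\begin{theo}\label{theo:rank}
Let $G$ be a simple dimension group with $\rho=\dim_\QQ G\otimes\QQ$ finite, and let $E$ be admissible for $G$. There is a minimal Cantor system $X$ of topological rank at most $\rho+1$ with $K^0(X)\cong G$ and $E(X)=E$.
\end{theo}

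By Riedel's examples \cite{Ri}, $\rho+1$ cannot be replaced by $\rho$ in general. Diagrams with one extra vertex were used for groups with a unique trace by Handelman \cite{Ha}.

\begin{proof}
Let $\theta$ satisfy \eqref{eq:adm}. The space $W=\operatorname{Hom}(G,\RR)$ has dimension $\rho$ and its dual is $G\otimes\RR$. The traces form a simplex $K$ inside the subspace
$$W_0=\{m\in W;\ m(\theta\alpha)=\alpha\,m(u)\text{ for all }\alpha\in E\}.$$
Let $\eta:W\to W/W_0$ be the quotient map, fix a norm on $W/W_0$, and put $r=\dim W/W_0$.

\smallskip
{\it 1. Lattice vectors near $W_0$.}
Let $H\subseteq G$ be a finitely generated subgroup of rank $\rho$ containing $u$. Then $H^*=\{m;\ m(H)\subseteq\ZZ\}$ is a lattice in $W$. Let $\beta\in\RR\setminus E$. We need three facts.
\begin{enumerate}[(i)]
\item $\eta(H^*)$ is dense in $W/W_0$.
\item There is $m\in H^*$ with $\vvert\beta m(u)\vvert>1/4$ and $\eta(m)$ arbitrarily small, and nonzero if $r>0$.
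\item Let $m\in H^*$, $q\ge1$ and $t\in W_0$ with $t(u)=1$. There is $m'\in m+qH^*$ with $m'(u)>0$ such that $m'/m'(u)$, $\eta(m')$ and $\beta m'(u)\bmod1$ are arbitrarily close to $t$, $\eta(m)$ and $\beta m(u)\bmod1$.
\end{enumerate}

The annihilator $W_0^\perp$ is spanned by the vectors $\theta\alpha-\alpha u$. Suppose that $x\in G$, $a\in\RR$ and $x-au\in W_0^\perp$. Then $x$ lies in the real span of $\theta(E)$, hence in its rational span, hence in $\theta(E)$. Applying a trace gives $a\in E$ and $x=\theta a$. With $a=0$ we get $H\cap W_0^\perp=\{0\}$, which is (i) by duality.

Let $\Gamma$ be the closure of the image of $H^*$ in $(W/W_0)\times\RR/\ZZ$ under $m\mapsto(\eta m,\beta m(u))$. By (i), its first projection is onto, hence open. If it were injective, $\Gamma$ would be the graph of a continuous character. We would then have $x-\beta u\in W_0^\perp$ for some $x\in H$, which is impossible. So $\Gamma$ contains a point $(0,a)$ with $\vvert a\vvert\ge1/3$, and (ii) follows.

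By Dirichlet's theorem there are arbitrarily large integers $k$ with $k\beta$ close to $\ZZ$ and $kt$ close to a vector of $qH^*$. Adding this vector to $m$ gives (iii).

\smallskip
{\it 2. One level of the diagram.}
Let $\eps>0$ and let $P\subseteq\{m(u)>0\}$ be an open convex cone containing $K$. We construct generators $m_1,\dots,m_{\rho+1}$ of $H^*$, lying in $P$, with $|\eta m_i|<\eps$ and $\vvert\beta m_1(u)\vvert>1/4$. We also require $m_1,\dots,m_\rho$ to be a basis of $W$ in which all points of $K$ have positive coordinates.

Since $K$ is a simplex, $W_0$ has a basis $t_1,\dots,t_{\rho-r}$ in $P\cap\{m(u)=1\}$ in which all points of $K$ have positive coordinates. To find it, add vertices near $K$ and dilate slightly.

Using (i), (ii) and (iii), choose successively $m_1,\dots,m_{r+1}$ with directions close to $t_1$. We take $\eta m_1,\dots,\eta m_r$ small and independent, and $\eta m_{r+1}$ a small combination of them with negative coefficients. Some combination of $m_1,\dots,m_{r+1}$ with positive coefficients then lies in $W_0$ and is close to $t_1$. So $m_1,\dots,m_{r+1},t_2,\dots,t_{\rho-r}$ is a basis of $W$ in which $K$ has positive coordinates. This condition is open. By (i) and (iii) we can replace $t_2,\dots,t_{\rho-r}$, one at a time, by lattice vectors $m_{r+2},\dots,m_\rho$ with nearby directions and small images under $\eta$. Choose $m_{\rho+1}$ in the same way near the direction $t_1$.

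Each $m_j$ with $j\ge2$ can be taken in any prescribed class modulo any $qH^*$. We use this to ensure that $m_1,\dots,m_j$ have rank at least $j-1$ modulo every prime. For $j\le\rho$ these vectors are independent, so their rank is $j-1$ for only finitely many primes. We prescribe $m_{j+1}$ modulo these primes so as to increase the rank. At the end the rank is $\rho$ modulo every prime, so the vectors generate $H^*$.

Consequently the map $x\mapsto(m_i(x))_i$ from $H$ to $\ZZ^{\rho+1}$ has a left inverse. So there are $g_i\in G$ with
\begin{equation}\label{eq:dual}
x=\sum_im_i(x)\,g_i\quad\text{for all }x\in H.
\end{equation}
They can be taken positive. Indeed, the solutions $(g_i)$ form a coset of $k\otimes G$, where $k\in\ZZ^{\rho+1}$ generates the relations between the $m_i$. Their images are thus dense among the $(\phi_i)\in\Aff(K)^{\rho+1}$ such that $\tau=\sum\phi_i(\tau)m_i$ for all $\tau\in K$. Taking for $\phi_{\rho+1}$ a small positive constant gives a strictly positive solution of the latter equation.

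\smallskip
{\it 3. The diagram.}
Let $(x_n)_{n\ge1}$ enumerate the nonzero positive elements of $G$. Let $I$ be the countable group of values of those $\hat g$ that are constant. Let $(\beta_n)$ be a sequence in $\RR\setminus E$ that takes each value in $I\setminus E$ infinitely often.

At stage $n$ apply step 2 with $\eps=2^{-n}$ and $\beta=\beta_n$. We choose $H_n$ to contain $u$, $x_1,\dots,x_n$ and the elements $g_{n-1,i}$ of the previous stage. We let $P$ be the cone of functionals that are positive on these elements. This gives $m_{n,i}$ and $g_{n,i}$.

Put $V_n=\{1,\dots,\rho+1\}$ for $n\ge1$, with heights $m_{n,i}(u)$, and let $V_0$ have one letter. For $n\ge1$ the numbers $M_n(i,j)=m_{n+1,j}(g_{n,i})$ are positive integers. By \eqref{eq:dual},
$$m_{n+1,j}=\sum_iM_n(i,j)\,m_{n,i},\qquad g_{n,i}=\sum_jM_n(i,j)\,g_{n+1,j}.$$
So the maps $a\mapsto a\cdot g_n$ define a positive unital homomorphism from the direct limit to $G$. If $a\cdot g_n=0$, then $M_n^Ta=0$. By \eqref{eq:dual}, each $x_n$ is the image of a positive vector. Hence this homomorphism is an order isomorphism.

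\smallskip
{\it 4. The local orders.}
The Steinitz lemma \cite{GS} states that vectors of norm at most $1$ and sum $0$ in a normed space of dimension $r$ can be ordered so that all partial sums have norm at most $r$.

Let $\sigma_n(j)$ begin with the letter $1$ and end with the letter $2$. Order its other letters $i$ by applying the lemma to the vectors $\eta m_{n,i}$ minus their mean. For a suffix $s$ of $\sigma_n(j)$, let $m_s\in H_n^*$ be the sum of the $m_{n,i}$ over its letters. Since $|\eta m_{n+1,j}|<2^{-n}$, we get $|\eta m_s|=O(2^{-n})$. If $\alpha\in E$, then $\theta\alpha\in H_n$ for large $n$, and
$$\vvert\alpha h(s)\vvert\le|\alpha\,m_s(u)-m_s(\theta\alpha)|=O(2^{-n}).$$
So $E\subseteq E(X)$ by Theorem \ref{theo:DFM}. By Theorem \ref{theo:GHH}, $E(X)\subseteq I$. Finally, each $\beta\in I\setminus E$ satisfies $\vvert\beta m_{n,1}(u)\vvert>1/4$ infinitely often, so it is not in $E(X)$.
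\end{proof}

\section{Examples and applications}\label{sec:appl}

Throughout this section $X$ is a minimal Cantor system and $G=K^0(X)$. Let $J$ be the group of $g\in G$ such that $\hat g$ is constant. The quotient $G/J$ is torsion free, and $\hat J$ equals the group $I(X)=\bigcap_{\tau}\tau(G)$, where $\tau$ runs over the traces \cite{CDP,GHH}.

\subsection{Subgroups of eigenvalues and the maximal continuous eigenvalue group property}
Theorem \ref{theo:eigen} answers the question of \cite[Section 5.2]{DFM}. Two cases are particularly simple. The second is the converse of the main theorem of \cite{CDP}.

\begin{coro}\label{coro:sub}
Every group $\ZZ\subseteq E\subseteq E(X)$ with $E(X)/E$ torsion free occurs in the strong orbit equivalence class of $X$. If $\Inf G=\{0\}$, the groups that occur are exactly the groups $\ZZ\subseteq E\subseteq I(X)$ with $I(X)/E$ torsion free.
\end{coro}

\begin{proof}
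In the first case restrict the map $\theta$ of Theorem \ref{theo:GHH}. In the second, $\theta$ must be the restriction of the isomorphism $I(X)\to J$, and $G/\theta(E)$ is torsion free if and only if $J/\theta(E)$ is.
\end{proof}

Following \cite{DFM}, a system has the \emph{maximal continuous eigenvalue group property} if its groups $E$ and $I$ coincide.

\begin{coro}
The strong orbit equivalence class of $X$ contains a system with the maximal continuous eigenvalue group property if and only if the sequence
$$0\to\Inf G\to J/\ZZ u\to I(X)/\ZZ\to0$$
splits. This holds if $\Inf G=\{0\}$ or if $I(X)/\ZZ$ is free. When it holds and $X$ has topological rank $d$, the system can be taken of rank at most $d+1$.
\end{coro}

\begin{proof}
A splitting amounts to a right inverse $\theta$ of $J\to I(X)$ with $\theta(1)=u$. The cokernel of such a $\theta$ is an extension of $G/J$ by $\Inf G$, so it is torsion free. Apply Theorems \ref{theo:eigen} and \ref{theo:rank}.
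\end{proof}

The condition can fail even when $I(X)\cap\QQ=\ZZ$. Let $G$ be the free abelian group on $u,e_0,e_1,\dots$, ordered by the single trace $u\mapsto1$, $e_n\mapsto2^{-n}\sqrt2$. Then $I(X)=\ZZ+\sqrt2\,\ZZ[1/2]$ does not embed in $G$. So the question of \cite[Section 5.4]{DFM} has a negative answer in general.

\subsection{Orbit equivalence and a Dye theorem for all invariant measures}

\begin{coro}
\begin{enumerate}
\item The groups of continuous eigenvalues in the orbit equivalence class of $X$ are exactly the groups $\ZZ\subseteq E\subseteq I(X)$.
\item An aperiodic zero-dimensional system $Y$ is Borel$^*$ isomorphic to a member of the orbit equivalence class of $X$ if and only if $\cM(Y)$ and $\cM(X)$ are affinely homeomorphic. This member can be taken to be a subshift if $Y$ is one.
\item If moreover $Y$ factors onto $Z_{E(X)\cap\QQ}$, this member can be taken strong orbit equivalent to $X$.
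\end{enumerate}
\end{coro}

\begin{proof}
The conditions in (1) and (2) are necessary because $I(X)$ and $\cM(X)$ depend only on $G/\Inf G$. Given $E$ as in (1), order $G'=E\oplus G$ by the map $(\alpha,g)\mapsto\alpha+\hat g$, with unit $(1,0)$. This is a simple dimension group with $G'/\Inf G'\cong G/\Inf G$, and $\theta(\alpha)=(\alpha,0)$ satisfies \eqref{eq:adm}. Theorem \ref{theo:eigen} for $G'$ gives (1). Theorem \ref{theo:joint} for $G'$ with $E=\ZZ$ gives (2). For (3), the group $E(X)\cap\QQ$ is admissible for $G$ by Corollary \ref{coro:sub}, and Theorem \ref{theo:joint} applies.
\end{proof}

\subsection{Continuous and measurable eigenvalues together}
We use the relative Jewett--Krieger theorem of Weiss \cite{We}, proved in \cite[Appendix A]{BCL}. It states that an ergodic measure theoretical extension of a uniquely ergodic minimal Cantor system $Z'$ has a uniquely ergodic Cantor model which is a topological extension of $Z'$.

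\begin{coro}
Suppose that $X$ has exactly $k<\infty$ ergodic measures and that $E$ is admissible for $G$. Let $\Omega_1,\dots,\Omega_k$ be ergodic automorphisms of nonatomic standard probability spaces, each having all $e^{2i\pi\alpha}$, $\alpha\in E$, as eigenvalues. Then some $X'$ strong orbit equivalent to $X$ has $E(X')=E$ and ergodic measures isomorphic to $\Omega_1,\dots,\Omega_k$.

In particular, the additive groups of measurable eigenvalues of these measures can be any $k$ countable subgroups of $\RR$ containing $E$.
\end{coro}

\begin{proof}
Each $\Omega_i$ has $Z_E$ as a measure theoretical factor. So it has a uniquely ergodic Cantor model $Y_i$ that is a topological extension of $Z_E$. If $Z_E$ is infinite, this is Weiss's theorem for the system $Z'$ in the proof of Lemma \ref{lemma:simplex}. If $Z_E$ is finite, apply the Jewett--Krieger theorem to the map induced on one fiber and take a tower. Now apply Theorem \ref{theo:joint} to the disjoint union of the $Y_i$. For the last assertion, take products of group rotations with a weakly mixing system.
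\end{proof}

\subsection{Factors that are not equicontinuous}
Let $Z$ be infinite, minimal and uniquely ergodic. For $c\in H(Z;\ZZ)$, the number $\tau_Z(c)=\int\pi^*c\,d\mu$ depends neither on the zero-dimensional extension $\pi$ nor on its invariant measure $\mu$. Indeed, any two choices have a common extension, given by their relatively independent joining.

\begin{coro}
Suppose that $\check H^2(\Sigma Z;\ZZ)$ is torsion free. The strong orbit equivalence class of $X$ contains an almost one-to-one extension of $Z$ if and only if there is an embedding $\gamma:\check H^1(\Sigma Z;\ZZ)\to G$ with torsion free cokernel such that $\gamma(\mathbf 1)=u$ and $\widehat{\gamma(c)}\equiv\tau_Z(c)$ for all $c$.
\end{coro}

\begin{proof}
By Lemma \ref{lemma:cech} and the universal coefficient theorem, $H(Z;A)=A\otimes\check H^1(\Sigma Z;\ZZ)$. So a natural family $\gamma$ is determined by its value for $A=\ZZ$, and (A1) says that this map is injective with torsion free cokernel. Apply Theorem \ref{theo:main} and Lemma \ref{lemma:simplex}.
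\end{proof}

For example, let $Z$ be a minimal uniquely ergodic diffeomorphism of the three-sphere \cite{FH}. Then $\check H^1(\Sigma Z;\ZZ)=\ZZ\mathbf 1$ and $\check H^2(\Sigma Z;\ZZ)=0$. So every minimal Cantor system with $E(X)\cap\QQ=\ZZ$ is strong orbit equivalent to an almost one-to-one extension of $Z$.

\end{document}
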